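\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Ursell functions by edge deletion]{A short proof of the monotonicity of Ising Ursell functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the zero-field Ising ferromagnet on a finite graph. We give a short proof of the theorem of Camia, Jiang and Newman that $(-1)^{k-1}u_{2k}$, the signed Ursell function of order $2k$, is nondecreasing in every coupling. The proof is a single induction on the number of edges and uses no random currents. It also yields Shlosman's theorem on the sign of $u_{2k}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Signs and monotonicity of Ursell functions}
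The \textit{Ursell function} of bounded random variables $\sigma_1,\dots,\sigma_k$ is their joint cumulant,
\begin{equation}\label{eq:def}
u_k(\sigma_1,\dots,\sigma_k):=\frac{\partial^k}{\partial h_1\cdots\partial h_k}\ln\mathbb{E}\,e^{h_1\sigma_1+\dots+h_k\sigma_k}\bigg|_{h_1=\dots=h_k=0}.
\end{equation}
Our variables will be Ising spins. Given a finite graph $G=(V,E)$ and \textit{couplings} $\mathbf{J}\in[0,\infty)^E$, we draw $\sigma\in\{-1,+1\}^V$ with probability proportional to $\exp[\sum_{uv\in E}J_{uv}\sigma_u\sigma_v]$. This law is invariant under $\sigma\mapsto-\sigma$, so only even orders survive in \eqref{eq:def}. Shlosman \cite{Shl86} determined their signs:
\begin{equation}\label{eq:sign}
(-1)^{k-1}u_{2k}(\sigma_{j_1},\dots,\sigma_{j_{2k}})\geq0\quad\text{for all }k\geq1\text{ and }j_1,\dots,j_{2k}\in V.
\end{equation}
We give a new proof of \eqref{eq:sign} and of the following stronger result.

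\begin{theorem}[Camia, Jiang and Newman \cite{CJN23,CJN26}]\label{thm:main}
Fix a finite graph $G=(V,E)$, couplings $\mathbf{J}\in[0,\infty)^E$, an integer $k\geq1$ and vertices $j_1,\dots,j_{2k}\in V$, with repetitions allowed. Every edge $u_0v_0\in E$ satisfies
\begin{equation}\label{eq:main}
(-1)^{k-1}\frac{\partial u_{2k}(\sigma_{j_1},\dots,\sigma_{j_{2k}})}{\partial J_{u_0v_0}}\geq0.
\end{equation}
\end{theorem}

The argument in \cite{CJN23} combined random currents with Shlosman's combinatorial method. Borgnia, Chung and Shapiro \cite{BCS26} found a counterexample to one of its intermediate inequalities, and the erratum \cite{CJN26} then established the theorem by another route. That proof is the simplest we know of and the closest to ours. It duplicates the spins and studies Taylor coefficients in an imaginary field. It goes on to expand the duplicated model in currents, decompose according to the cluster of a marked vertex, and compare $G$ with the complement of the cluster by integrating over the couplings. It ends with an induction on the Taylor degree, carried through three intermediate claims for all graphs and couplings at once.

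We keep the duplicated spins and the imaginary field, and dispense with the remaining steps. The new idea is to prove positivity for a larger family of observables, chosen so that it is stable under the deletion of one edge. An induction on $|E|$ then treats all Taylor coefficients together, at fixed couplings. The proof assumes no correlation inequality and no earlier result on the Ising model.

\begin{remark}
Sums and differences of duplicated spins go back to Percus \cite{Per75} and Lebowitz \cite{Leb74}, and Dunlop \cite{Dun77} used duplication in complex fields. The identities of Lemma~\ref{lem:der} appear in \cite{CJN26} in terms of truncated correlations. So does a squared ratio of partition functions like the one in \eqref{eq:delete}, with a whole cluster removed instead of an edge. Inductions on ratios of partition functions are also familiar from the repulsive lattice gas; see \cite{SS05}.
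\end{remark}

\subsection{An application to the first Lee-Yang zero}
For $\lambda\in[0,\infty)^V$, consider the entire function
\[
M_{\mathbf{J}}(h):=\mathbb{E}\exp\Big[h\sum_{u\in V}\lambda_u\sigma_u\Big],
\]
and let $\alpha_1(\mathbf{J})\in(0,\infty]$ be the distance from the origin to its set of zeros. For $\lambda\equiv1$ these are the Lee-Yang zeros \cite{LY52}, and Nishimori and Griffiths \cite{NG83} conjectured that stronger couplings can only bring the first of them closer to the origin. We recall how this is deduced from Theorem~\ref{thm:main} in \cite{CJN23}.

\begin{theorem}[\cite{CJN23}]\label{thm:zero}
If $0\leq J_e\leq\tilde J_e$ for all $e\in E$, then $\alpha_1(\tilde{\mathbf{J}})\leq\alpha_1(\mathbf{J})$.
\end{theorem}

\begin{proof}
The Taylor series of $\ln M_{\mathbf{J}}$ at $0$ has radius of convergence $\alpha_1(\mathbf{J})$. Its odd coefficients vanish, and by \eqref{eq:sign} the coefficient of $h^{2k}$ has modulus
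\[
\frac{1}{(2k)!}\sum_{j_1,\dots,j_{2k}\in V}\lambda_{j_1}\cdots\lambda_{j_{2k}}\,(-1)^{k-1}u_{2k}(\sigma_{j_1},\dots,\sigma_{j_{2k}}).
\]
By Theorem~\ref{thm:main} this is nondecreasing in $\mathbf{J}$, so the radius is nonincreasing.
\end{proof}

Section~\ref{sec:rep} sets up the duplicated model and records two derivative formulas. Section~\ref{sec:pos} contains the induction. In Section~\ref{sec:proof} we read off \eqref{eq:sign} and Theorem~\ref{thm:main}.

\section{The duplicated spin representation}\label{sec:rep}

For $\mathbf{x}\in\mathbb{R}^V$, put
\[
W_G(\sigma):=\exp\Big[\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+i\sum_{u\in V}x_u\sigma_u\Big],\qquad Z_G:=\sum_{\sigma}W_G(\sigma).
\]
For a function $f$ of two configurations $\sigma,\sigma'\in\{-1,+1\}^V$, put
\[
\langle f\rangle_G:=\frac{1}{Z_G^2}\sum_{\sigma,\sigma'}f(\sigma,\sigma')\,W_G(\sigma)W_G(\sigma').
\]
Since $Z_G>0$ at $\mathbf{x}=\mathbf{0}$, both $\ln Z_G$ and $\langle f\rangle_G$ are analytic functions of $\mathbf{x}$ near $\mathbf{0}$, which is the only place where we use them. We write $\partial_w$ for $\partial/\partial x_w$.

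Define the \textit{sum} and \textit{difference} variables
\[
s_u:=\frac{\sigma_u+\sigma'_u}{2i},\qquad t_u:=\frac{\sigma_u-\sigma'_u}{2}.
\]
Then $t_u\in\{-1,0,1\}$ and $s_ut_u=0$. From $\sigma_u=is_u+t_u$ and $\sigma'_u=is_u-t_u$ we get
\begin{equation}\label{eq:alg}
\sigma_u\sigma_v+\sigma'_u\sigma'_v=2(t_ut_v-s_us_v),\qquad
\sigma_u\sigma_v-\sigma'_u\sigma'_v=2i(s_ut_v+s_vt_u).
\end{equation}

\begin{lemma}\label{lem:der}
For all $u,v,w\in V$, equal or not,
\begin{align}
\partial_w\langle s_v\rangle_G&=2\langle t_vt_w\rangle_G,\label{eq:d1}\\
-\partial_w\langle\sigma_u\sigma_v\rangle_G&=2\langle s_ut_vt_w\rangle_G+2\langle s_vt_ut_w\rangle_G.\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
If $g$ is a function of one configuration, the quotient rule and the symmetry between $\sigma$ and $\sigma'$ give
\[
\partial_w\langle g(\sigma)\rangle_G=i\big\langle g(\sigma)(\sigma_w-\sigma'_w)\big\rangle_G=i\big\langle(g(\sigma)-g(\sigma'))\,t_w\big\rangle_G.
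\]
For \eqref{eq:d1}, take $g=-i\sigma_v$ and note that $\langle s_v\rangle_G=\langle-i\sigma_v\rangle_G$. For \eqref{eq:d2}, take $g=-\sigma_u\sigma_v$ and use the second identity in \eqref{eq:alg}.
\end{proof}

\section{A positivity result}\label{sec:pos}

For a function $\varphi$ analytic near $\mathbf{x}=\mathbf{0}$, we write $\varphi\succeq0$ if all its Taylor coefficients at $\mathbf{0}$ are nonnegative. Sums and products preserve this property.

\begin{proposition}\label{prop:pos}
Let $G=(V,E)$ be a finite graph with nonnegative couplings. For every monomial $T=\prod_{a\in A}t_a^{m_a}$, where $A\subseteq V$ may be empty and all $m_a\geq1$, and for every $v\in V$,
\[
\langle T\rangle_G\succeq0\qquad\text{and}\qquad\langle s_vT\rangle_G\succeq0.
\]
\end{proposition}

\begin{proof}
We use induction on $|E|$, so we assume the proposition for all graphs with fewer edges than $G$. There are two cases; when $E=\emptyset$, only the second occurs.

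\smallskip
\noindent\textit{Case 1: some edge $ab\in E$ has $a\in A$.} Let $H$ be $G$ without this edge, and let $J:=J_{ab}$. Then
\[
Z_G/Z_H=\langle e^{J\sigma_a\sigma_b}\rangle_H=\cosh J+\sinh J\,\langle\sigma_a\sigma_b\rangle_H.
\]
By \eqref{eq:d2} and the induction hypothesis for $H$, we have $-\partial_w(Z_G/Z_H)\succeq0$ for every $w$. Thus $Z_G/Z_H=c-\psi$, where $c>0$ is the value at $\mathbf{0}$, $\psi(\mathbf{0})=0$ and $\psi\succeq0$. Consequently
\begin{equation}\label{eq:ratio}
Z_H/Z_G=\sum_{n\geq0}\frac{\psi^n}{c^{n+1}}\succeq0.
\end{equation}

Let $f$ be $T$ or $s_vT$. By \eqref{eq:alg}, the edge $ab$ contributes the factor $e^{2J(t_at_b-s_as_b)}$ to $W_G(\sigma)W_G(\sigma')$. Since $f$ contains $t_a$, we have $s_a=0$ wherever $f\neq0$. Therefore
\begin{equation}\label{eq:delete}
\langle f\rangle_G=(Z_H/Z_G)^2\,\big\langle f\,e^{2Jt_at_b}\big\rangle_H.
\end{equation}
As $t_at_b\in\{-1,0,1\}$,
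\[
e^{2Jt_at_b}=1+\sinh(2J)\,t_at_b+(\cosh(2J)-1)\,t_a^2t_b^2.
\]
So $f\,e^{2Jt_at_b}$ is a nonnegative combination of monomials of the same type as $f$, and the last factor in \eqref{eq:delete} is $\succeq0$ by the induction hypothesis. With \eqref{eq:ratio}, this gives $\langle f\rangle_G\succeq0$.

\smallskip
\noindent\textit{Case 2: every vertex of $A$ is isolated in $G$.} The sums over the spins in $A$ factor out, and
\[
\langle T\rangle_G=\prod_{a\in A}\frac{1+(-1)^{m_a}}{4\cos^2x_a}\succeq0,
\]
because $1/\cos^2x=1+\tan^2x$ and the Taylor coefficients of $\tan x$ are nonnegative.

Together with Case~1, this proves $\langle T\rangle_G\succeq0$ for all monomials $T$ on $G$. In particular, \eqref{eq:d1} gives $\partial_w\langle s_v\rangle_G\succeq0$ for every $w$. Since $\langle s_v\rangle_G$ vanishes at $\mathbf{0}$ by spin-flip symmetry, we obtain $\langle s_v\rangle_G\succeq0$. We can now finish Case~2. If $v\in A$, then $s_vT=0$. If $v\notin A$, the same factorization gives $\langle s_vT\rangle_G=\langle s_v\rangle_G\langle T\rangle_G\succeq0$.
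\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of \eqref{eq:sign} and Theorem \ref{thm:main}]
Up to a factor independent of $\mathbf{x}$, $Z_G$ equals $\mathbb{E}\exp[i\sum_ux_u\sigma_u]$. Since $i^{2k}=(-1)^k$, definition \eqref{eq:def} gives, whether or not the $j_l$ are distinct,
\begin{equation}\label{eq:ursell}
(-1)^{k-1}u_{2k}(\sigma_{j_1},\dots,\sigma_{j_{2k}})=-\partial_{j_1}\cdots\partial_{j_{2k}}\ln Z_G\big|_{\mathbf{x}=\mathbf{0}}.
\end{equation}
By Proposition~\ref{prop:pos}, $-\partial_{j_1}\ln Z_G=\langle s_{j_1}\rangle_G\succeq0$, which proves \eqref{eq:sign}.

Next, $\partial\ln Z_G/\partial J_{u_0v_0}=\langle\sigma_{u_0}\sigma_{v_0}\rangle_G$. Differentiating \eqref{eq:ursell} in $J_{u_0v_0}$ and applying \eqref{eq:d2} with $w=j_1$, we find
\[
(-1)^{k-1}\frac{\partial u_{2k}(\sigma_{j_1},\dots,\sigma_{j_{2k}})}{\partial J_{u_0v_0}}
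=2\,\partial_{j_2}\cdots\partial_{j_{2k}}\Big[\langle s_{u_0}t_{v_0}t_{j_1}\rangle_G+\langle s_{v_0}t_{u_0}t_{j_1}\rangle_G\Big]\Big|_{\mathbf{x}=\mathbf{0}}.
\]
The right-hand side is nonnegative by Proposition~\ref{prop:pos}, and \eqref{eq:main} follows.
\end{proof}

\end{document}
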